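# Exact universality and density waves in quenches of Rydberg-dressed bosons on square lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact quantum dynamics of Rydberg-dressed bosons on a two-dimensional square lattice when the hopping is raised from a Mott insulator. Gutzwiller simulations have indicated that the early dynamics is insensitive to the long-range interaction, and that density waves develop in slow quenches. We treat both effects rigorously for a large soft-core radius $R$, with no mean-field approximation and with the interaction strength held fixed. Every local observable follows the ordinary Bose-Hubbard model with on-site interaction $U-V(0)$, for any ramp and any strength. With an occupation cutoff, the error is $O(R^{-2})$ at fixed time and stays small up to times of order $\ln R$. A weaker bound holds without the cutoff. We also obtain the structure factor at wavelengths of order $R$, and prove that it grows exponentially after any linear ramp when the dressing is strong. At large $R$, the universality holds at fixed $s$-wave interaction and fails at fixed $U$, contrary to the Gutzwiller prediction.

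## I. Introduction

Atoms in optical lattices realize the Bose-Hubbard model (BHM) [1] with parameters that can be changed in real time [2]. Raising the hopping from a Mott insulator (MI) towards the superfluid (SF) is a standard way to follow the build-up of coherence [3]. In two dimensions, such ramps have been treated with the Gutzwiller method and its cluster extension [4–6], with expansions in the inverse coordination number [7], and with tensor networks [8]. Gutzwiller dynamics is known to be exact on complete graphs [9] and in high dimension [10]. Neither limit covers the square lattice.

Rydberg dressing adds a soft-core interaction extending over several sites [11,12], and the resulting extended Bose-Hubbard model (eBHM) has been realized experimentally [13]. Zhou, Li, Nath and Li [14] simulated linear ramps of this model from the unit-filling MI. They found an early stage that hardly depends on the long-range interaction, followed by density waves when the ramp is slow and the interaction strong. These findings rest on a product-state ansatz seeded with noise. To our knowledge, they have not been derived from the many-body Schrödinger equation.

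The closest controlled results concern two other limits. One is the mean-field or Kac normalization, in which the total interaction per site stays finite [15,16]. The other is an all-to-all interaction, which can drop out of the dynamics because it is built from a conserved quantity. This is the idea behind cooperative shielding [17]. A dressed lattice gas belongs to neither limit. Its interaction per site grows as $R^2$, and the system can be arbitrarily large compared with $R$.

In this work we control this regime. The mechanism is that the initial MI has no density fluctuations, so later ones must be carried by currents. This leads to a closed inequality for the fluctuations of the long-range force. The universality that follows covers all local observables, and includes ramps to hoppings in the SF region.

Section II defines the model. Section III proves the universality of local observables, and Sec. IV treats density waves. Section V gives the consequences for time-of-flight images, and Sec. VI concludes. Technical estimates are in the Appendices.

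## II. The extended Bose-Hubbard model and its short-range reference

We use a periodic $L\times L$ lattice with $M=L^2$ sites, and set $\hbar$ and the lattice constant to one. The Hamiltonian is

$$H(t)=-J(t)\sum_{x,\mu}h_{x,\mu}+\frac U2\sum_x n_x(n_x-1)+\frac12\sum_{x\ne y}V(x-y)n_xn_y. \tag{1}$$

Here $h_{x,\mu}=b^\dagger_{x+\mu}b_x+\mathrm{h.c.}$, and $\mu=1,2$ labels the unit vectors. The hopping is any continuous function with $|J(t)|\le J_m$. The occupation is either cut off at $n_x\le m$ with $m\ge2$, as in Ref. [14], or unrestricted ($m=\infty$). The initial state $\Omega$ has one atom per site.

The pair energy is

$$V(x)=V_0\sum_{n\in\mathbb Z^2}v\!\left(\frac{x+Ln}{R}\right),\qquad L\ge R\ge3,\quad V_0>0. \tag{2}$$

The profile $v$ is real, even and smooth, and it and all its derivatives are $O(|r|^{-3})$. Rydberg dressing gives $v(r)=(1+|r|^6)^{-1}$.

Let $\nabla_\mu f(x)=f(x+\mu)-f(x)$, let $\Delta$ be the lattice Laplacian, and let $|x|$ be the graph distance from the origin. Then

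$$\|\nabla^\alpha V\|_1\le CV_0R^{2-|\alpha|},\quad \|\nabla^\alpha V\|_\infty\le CV_0R^{-|\alpha|},\quad |V(x)-V(0)|\le CV_0\frac{|x|^2}{R^2}. \tag{3}$$

Bounds in $\ell^2$ follow from $\|g\|_2^2\le\|g\|_1\|g\|_\infty$.

Put $q_x=n_x-1$. Since $\sum_xq_x=0$ throughout the evolution, $H=H_0+W$ up to a constant, where

$$H_0=-J(t)\sum_{x,\mu}h_{x,\mu}+\frac{U_*}2\sum_xq_x^2,\qquad W=\frac12\sum_{x,y}V(x-y)q_xq_y,\qquad U_*=U-V(0). \tag{4}$$

We call the ordinary BHM $H_0$ the reference model. If $U$ is the sum of an $s$-wave part and the dressing shift $V(0)$, then $U_*$ is the $s$-wave part.

We use the following notation.

- The exact state is $\psi(t)=\mathcal U(t)\Omega$, with averages $\langle\cdot\rangle_t$. It is translation invariant.
- The reference evolution of an operator is $\tau_{s,t}A=\mathcal U_0(t,s)^\dagger A\,\mathcal U_0(t,s)$, and $\langle A\rangle_t^0=\langle\Omega|\tau_{0,t}A|\Omega\rangle$.
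- $A_x$ is the translate of $A$ by $x$, and $A[g]=\sum_xg(x)A_x$.
- The current is $j_{x,\mu}=iJ(t)(b^\dagger_{x+\mu}b_x-\mathrm{h.c.})$. Reflection symmetry gives $\langle j\rangle^0_t=0$.

Both $H$ and $H_0$ obey the continuity equation

$$i[H,q[f]]=i[H_0,q[f]]=j[\nabla f]\equiv\sum_{x,\mu}\nabla_\mu f(x)\,j_{x,\mu}. \tag{5}$$

## III. Quench dynamics with soft-core interaction

For finite $m$, let $u=cJ_mm$ be the Lieb-Robinson velocity of $H_0$, where $c$ is a numerical constant. Define

$$\gamma=C_v\max\{(V_0u)^{1/2},\,(V_0u^5)^{1/6}\}, \tag{6}$$

where $C_v$ depends only on $v$.

**Result 1 (universality).** *Let $O$ be a number-conserving monomial in the operators $b,b^\dagger$ on a fixed set of sites.*

*(a) For finite $m$ and all $t\ge0$,*

$$|\langle O\rangle_t-\langle O\rangle_t^0|\le C(1+t)^C\,\frac{e^{2\gamma t}}{R^2}. \tag{7}$$

*(b) For $m=\infty$, every $\delta>0$ and $t\le(\ln R)^{1/17}$, the same difference is at most $C_\delta R^{-1+\delta}$.*

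*The constants do not depend on $L$, $R$ or $U$.*

Consider a ramp $J=a_Qt$ ending at $J_f=J_m$. By (a), the whole ramp is universal as $R\to\infty$ if $a_Q\ge\gamma J_f/[(1-\delta)\ln R]$ for a fixed $0<\delta<1$. Only slower quenches can show a local effect of $W$.

We prove (a) here and (b) in Appendix B. The symbol $P$ denotes any quantity bounded by $C[m(1+t)]^C$, with $C$ independent of $m,t,L,R,U$.

### A. Long-range interaction and local operators

Consider operators $A=\sum_{\ell\ge0}A^{(\ell)}$, where $A^{(\ell)}$ conserves particle number and is supported within distance $\ell$ of the origin. Put

$$\|A\|_{(p)}=\sum_\ell(1+\ell)^p\|A^{(\ell)}\|,\qquad N(A)=\sum_z|z|\,\|[q_z,A]\|.$$

We call $A$ quasilocal if $\|A\|_{(p)}\le P$ for each $p$. Appendix A proves four estimates:

- **(Q1)** $\|\tau_{s,t}A\|_{(p)}\le C(1+u|t-s|)^p\|A\|_{(p)}$.
- **(Q2)** $\|[q_z,A]\|_{(p)}\le m(1+|z|)^{-p'}\|A\|_{(p+p')}$ for all $p'\ge0$, and $N(A)\le Cm\|A\|_{(3)}$.
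- **(Q3)** $\|(A-\langle\Omega|A|\Omega\rangle)[g]\,\Omega\|\le C\|A\|_{(1)}\|g\|_2$.
- **(Q4)** $N(\tau_{r,s}j_{0,\mu})\le Cu\,(1+u|s-r|)^4$.

Introduce the long-range potential, its field, and the size of the field:

$$\Phi_x=\sum_yV(x-y)q_y,\qquad E_{x,\mu}=\Phi_{x+\mu}-\Phi_x,\qquad \mathcal E(t)=\max_\mu\|E_{0,\mu}\psi(t)\|.$$

We have $[q_yq_z,A]=[q_z,A]q_y+[q_y,A]q_z+[q_y,[q_z,A]]$. Number conservation gives $\sum_z[q_z,A]=0$, so

$$[W,A]=\sum_z[q_z,A](\Phi_z-\Phi_0)+\frac12\sum_{y,z}\big(V(y-z)-V(0)\big)[q_y,[q_z,A]]. \tag{8}$$

For quasilocal $A$, the last term has norm at most $P/R^2$, by Eq. (3) and (Q2). The difference $\Phi_z-\Phi_0$ is a signed sum of $|z|$ fields. Translation invariance then gives

$$\|[W,A]\psi(t)\|\le N(A)\,\mathcal E(t)+P/R^2. \tag{9}$$

The operator norm of $E$ is of order $V_0R$. It is therefore essential that $E$ acts directly on the state in Eq. (8).

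### B. Fluctuations of the field

Differentiating $\mathcal U(s)^\dagger(\tau_{s,t}A)\,\mathcal U(s)$ with respect to $s$ gives

$$\mathcal U(t)^\dagger A\psi(t)=(\tau_{0,t}A)\Omega+i\int_0^t\mathcal U(s)^\dagger[W,\tau_{s,t}A]\psi(s)\,ds. \tag{10}$$

Apply this to a weighted sum of translates of a quasilocal $A$. By (Q1), (Q3) and Eq. (9),

$$\|(A-\langle A\rangle_t^0)[g]\,\psi(t)\|\le P\|g\|_2+\|g\|_1\left(\int_0^tN(\tau_{s,t}A)\,\mathcal E(s)\,ds+\frac P{R^2}\right). \tag{11}$$

Since $q[f]\Omega=0$, Eq. (5) gives

$$\mathcal U(t)^\dagger q[f]\psi(t)=\int_0^t\mathcal U(s)^\dagger j[\nabla f]\psi(s)\,ds. \tag{12}$$

The field is itself a density sum, $E_{0,\mu}=q[\varphi]$, where $\varphi$ is a first difference of $V$. Equation (12) supplies a second difference, and

$$\|\nabla\varphi\|_1\le CV_0,\qquad \|\nabla\varphi\|_2\le CV_0/R.$$

The two differences exactly compensate the $R^2$ sites inside the soft core.

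Insert Eq. (11) with $A=j$ into Eq. (12), and use (Q4). This gives the closed inequality

$$\mathcal E(t)\le\frac PR+CV_0u\int_0^tds\int_0^sdr\,[1+u(s-r)]^4\,\mathcal E(r). \tag{13}$$

In the norm $\sup_{s\le t}e^{-\gamma s}|\mathcal E(s)|$, the double integral has norm at most $CV_0u\gamma^{-2}(1+u/\gamma)^4$. This is at most $1/2$ for the rate (6) with $C_v$ large enough. Hence

$$\mathcal E(t)\le Pe^{\gamma t}/R. \tag{14}$$

Substituting back into Eqs. (11) and (12) gives

$$\|(A-\langle A\rangle_t^0)[g]\psi(t)\|\le Pe^{\gamma t}\Big(\|g\|_2+\frac{\|g\|_1}R\Big),\qquad \|q[f]\psi(t)\|\le Pe^{\gamma t}\Big(\|\nabla f\|_2+\frac{\|\nabla f\|_1}R\Big). \tag{15}$$

### C. Local observables

The scalar product of Eq. (10) with $\Omega$ is

$$\langle O\rangle_t-\langle O\rangle^0_t=i\int_0^t\langle[W,\tau_{s,t}O]\rangle_s\,ds. \tag{16}$$

Equations (9) and (14) already bound this by $Pe^{\gamma t}/R$.

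To gain a second factor $1/R$, use Eq. (8) in the integrand. It suffices to estimate $\langle D\,q[\varphi]\rangle_s$, where $D=[q_z,\tau_{s,t}O]$ and $q[\varphi]$ is the field on any bond.

Let $G$ be the kernel of $(1-R^2\Delta)^{-1}$, and write $\varepsilon_k=4\sum_\mu\sin^2(k_\mu/2)$. The kernel is even and positive, with

$$\|G\|_1=1,\qquad \|G\|_2^2=\frac1M\sum_k(1+R^2\varepsilon_k)^{-2}\le\frac C{R^2}.$$

Write $\varphi=G*\tilde\varphi$ with $\tilde\varphi=(1-R^2\Delta)\varphi$. By Eq. (3), $\nabla\tilde\varphi$ obeys the same bounds as $\nabla\varphi$. Translation invariance and $\langle q_x\rangle_s=0$ give

$$\langle D\,q[\varphi]\rangle_s=\big\langle (D-\langle D\rangle^0_s)[G]\;q[\tilde\varphi]\big\rangle_s.$$

By the Cauchy-Schwarz inequality and Eq. (15), this is at most $Pe^{2\gamma s}/R^2$. The sum over $z$ converges by (Q2). This proves Eq. (7).

## IV. Density-wave excitation

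The field is small, but it still affects fluctuations at wavelengths of order $R$. In this section $m$ is finite, and $U_*$ and $J(t)$ are fixed as $R\to\infty$.

### A. Structure factor

The only input needed from the reference model is the correlator of its integrated current:

$$\Pi_{x,\mu}(t)=\int_0^t\tau_{0,s}j_{x,\mu}\,ds,\qquad \Gamma(t,s)=\lim_{L\to\infty}\sum_x\langle\Omega|\Pi_{x,1}(t)\Pi_{0,1}(s)|\Omega\rangle. \tag{17}$$

Let $\chi$ be the retarded kernel equal to $-2\,\mathrm{Im}\,\Gamma(t,s)$ for $t>s$. For real $w$, define

$$\rho_w=(1+w\chi)^{-1},\qquad \Gamma_w=\rho_w\Gamma\rho_w^T,\qquad F(w,t)=\Gamma_w(t,t). \tag{18}$$

Products of kernels mean integration over the intermediate time. The Volterra series for $\rho_w$ converges for every $w$.

Let $S(k,t)=\sum_xe^{-ik\cdot x}\langle q_xq_0\rangle_t$ and $w_k=\varepsilon_k\tilde V(k)$, where $\tilde V(k)=\sum_xV(x)e^{-ik\cdot x}$. Functions varying on the scale $R$ are measured by

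$$\|f\|_R=\max_{|\alpha|\le2}\big(R^{|\alpha|-2}\|\nabla^\alpha f\|_1+R^{|\alpha|}\|\nabla^\alpha f\|_\infty\big).$$

**Result 2 (structure factor).** *For real $f$ with $\|f\|_R\le1$,*

$$\frac1M\sum_k|\tilde f(k)|^2S(k,t)=\frac1M\sum_k|\tilde f(k)|^2\,\varepsilon_kF(w_k,t)+O(R^{-1/3}), \tag{19}$$

*uniformly in $L\ge R$ and on bounded time intervals.*

The proof is in Appendix C. The main term is of order one, so $S(k,t)=\varepsilon_kF(w_k,t)$ holds asymptotically, in this averaged sense, at $k\sim1/R$.

Equation (18) has the form of the random-phase approximation of Bohm and Pines [18]. Here it is asymptotically exact, with the strongly correlated, time-dependent BHM as input. At $k=\kappa/R$ we have $w_k\to V_0\kappa^2\tilde v(\kappa)$, where $\tilde v$ is the continuum Fourier transform of $v$. Different potentials and wave vectors therefore collapse onto a single function $F$.

### B. Roton instability

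For the Rydberg profile, $\int\kappa^2\tilde v\,d^2\kappa=-4\pi^2\Delta v(0)=0$, while $\tilde v(0)>0$. Hence $w_k<0$ in a band of wave vectors. Such a band is responsible for the roton instability of a dressed condensate [11]. It also destabilizes the quenched state.

**Result 3 (instability).** *Let $U_*>0$ and $J(t)=a_Q\min(t,t_f)$, with any $a_Q,t_f>0$. Put*

$$K_0=\frac{U_*t_f}4\int_0^{t_f}\frac{\langle q_0^2\rangle^0_t}{t^2}\,dt>0,\qquad \lambda=\sqrt{|w|K_0/2},$$

*with averages taken in infinite volume. There is $w_c$ such that, for all $w<-w_c$ and all $t>t_f$,*

$$F(w,t)\ge\frac{K_0^2\,\sinh^2[\lambda(t-t_f)]}{16\lambda^2F(w,t_f)}. \tag{20}$$

*Step 1: the kinetic energy stays negative.* Let $K(t)=J(t)\langle h_{0,1}\rangle_t^0$. The reference energy per site is $\mathsf e=-2K+\frac12U_*\langle q_0^2\rangle^0_t$. During the ramp, $\dot{\mathsf e}=-2K/t$, and so

$$\frac d{dt}\frac{\mathsf e}t=-\frac{U_*\langle q_0^2\rangle_t^0}{2t^2}.$$

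At short times $\langle q_0^2\rangle^0_t\simeq4a_Q^2t^4$ and $\mathsf e/t\to0$. Thus $K_0>0$ and $\mathsf e(t_f)=-2K_0$. Energy is conserved afterwards, so $K(t)\ge K_0$ for all $t\ge t_f$.

*Step 2: bounds on the kernel.* Equation (5) and $q_z\Omega=0$ imply, for any operator $B$ and function $\phi$,

$$\sum_z\phi(z)\langle\Omega|[\tau_{0,s}q_z,B]|\Omega\rangle=\langle\Omega|[\Pi[\nabla\phi](s),B]|\Omega\rangle. \tag{21}$$

In infinite volume we may take $\phi(z)=z_1$ and $B=\tau_{0,t}j_{0,1}$, because the commutators decay rapidly with $|z|$. This gives

$$\partial_t\chi(t,s)=-i\sum_zz_1\langle[q_z,\tau_{s,t}j_{0,1}]\rangle_s^0.$$

At $s=t$ we have $\chi=0$ and $\partial_t\chi=K(t)$. For $t\ge s\ge t_f$, a second derivative replaces $j$ by the local operator $i[H_0,j]$. By (Q1) and (Q2),

$$|\partial_t^2\chi(t,s)|\le C_1(1+t-s)^3,$$

uniformly in $s$.

*Step 3: the response grows.* Let $\xi(t)=(\rho_w\chi)(t,t_f)$ and $\theta=t-t_f$. Then $\xi(t_f)=0$, $\dot\xi(t_f)\ge K_0$, and

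$$\ddot\xi=|w|K(t)\xi+|w|\int_{t_f}^t\partial_t^2\chi(t,s)\xi(s)\,ds+\partial_t^2\chi(t,t_f). \tag{22}$$

Initially $\dot\xi>\lambda\xi/2$. As long as this holds, $0\le\xi(s)\le\xi(t)e^{-\lambda(t-s)/2}$. For large $\lambda$, the memory term in Eq. (22) then has modulus at most $C|w|\xi/\lambda\le|w|K_0\xi/2$. Therefore $\ddot\xi\ge\lambda^2\xi-C_1(1+\theta)^3$, and integration gives

$$\dot\xi+\lambda\xi\ge e^{\lambda\theta}(K_0-C/\lambda)\ge\tfrac12K_0e^{\lambda\theta}.$$

Suppose there were a first time with $\dot\xi=\lambda\xi/2$. At that time

$$\frac d{dt}\Big(\dot\xi-\frac{\lambda\xi}2\Big)\ge\frac\lambda2(\dot\xi+\lambda\xi)-C_1(1+\theta)^3\ge\frac{\lambda K_0}4e^{\lambda\theta}-C_1(1+\theta)^3.$$

This is positive for large $\lambda$, which is a contradiction. The inequalities therefore hold for all $\theta$, and one more integration gives $\xi\ge K_0\sinh(\lambda\theta)/(2\lambda)$.

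*Step 4: fluctuations are bounded below by the response.* The kernel $\Gamma$ is positive semidefinite, and hence so is $\Gamma_w$. Using $\rho_w=1-w\rho_w\chi$, we find

$$-2\,\mathrm{Im}\,\Gamma_w=\rho_w(\chi-\chi^T)\rho_w^T=\rho_w\chi-(\rho_w\chi)^T.$$

Thus $F(w,t)F(w,t_f)\ge|\Gamma_w(t,t_f)|^2\ge\xi(t)^2/4$, which proves Eq. (20).

Now apply Result 2 to $f=R\varphi$, with $E_{0,1}=q[\varphi]$, and let $R\to\infty$ with $L/R\to\infty$. For the Rydberg profile and large $V_0$, the unstable band makes $\liminf R\,\mathcal E(t)$ grow exponentially in $t$, at a rate at least proportional to $V_0^{1/2}$. The exponential in Eq. (14) therefore cannot be removed, and the scaling $\gamma\propto V_0^{1/2}$ at strong dressing is optimal for that bound.

### C. Threshold at weak hopping

Take $J=O(\eta)$ and $w=O(\eta^{-2})$, and let $\eta\to0$ at fixed time. To first order, $\Pi_{x,\mu}(t)\Omega$ contains one doublon-hole pair on the bond $(x,\mu)$. Its two orientations have amplitudes $\pm\zeta(t)e^{iU_*t}$, where

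$$\zeta(t)=i\sqrt2\int_0^tJ(s)e^{-iU_*(t-s)}ds.$$

By Duhamel's formula and (Q1), the correction to $\Pi$ is $O(\eta^2)$ in every quasilocal norm. Hence

$$\Gamma(t,s)=2\bar\zeta(t)\zeta(s)e^{-iU_*(t-s)}+O(\eta^3).$$

The leading term is the vacuum correlator of $X=\sqrt2(\bar\zeta a+\zeta a^\dagger)$ for an oscillator $U_*a^\dagger a$. Adding $wX^2/2$ to this oscillator gives the Heisenberg equation $X=X_{\rm free}-w\chi X$. Up to $O(\eta^3)$, $F$ is therefore the variance of $X$ in the perturbed oscillator, whose squared frequency is $U_*^2+4U_*w|\zeta|^2$.

For a linear ramp with $U_*>0$ and $U_*t_f\in2\pi\mathbb N$, we have $\zeta=\sqrt2J_f/U_*$ for all $t\ge t_f$. The oscillator is then inverted exactly when

$$-8w_kJ_f^2>U_*^3. \tag{23}$$

In this limit, density waves grow out of the MI at a hopping far below the SF transition. They are carried by virtual doublon-hole pairs, which a product state omits.

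## V. Time-of-flight analysis

Up to the Wannier envelope, the momentum distribution is $n(k)=\sum_xe^{ik\cdot x}\langle b_x^\dagger b_0\rangle_t$. If finite resolution is described by a window of fixed range in $x$, the image is a finite sum of local observables, and Result 1 applies. It also applies to the nearest-neighbour coherence and to $\langle q_0^2\rangle_t$. These are the exact counterparts of the superfluid fraction and density variance of Ref. [14].

At fixed $s$-wave interaction $U_*$, switching on the dressing therefore leaves these quantities unchanged within the stated error. Any Kibble-Zurek behaviour they show in the BHM is inherited within the same time window.

At fixed $U$ the conclusion is different. In the Gutzwiller equations, $V$ enters only through $\sum_yV(x-y)\langle n_y\rangle$. This sum is constant to first order in the initial noise, so the predicted onset of coherence does not depend on $V_0$. The exact dynamics depends on $U-V(0)$.

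The contrast is sharpest at $V(0)=U$ and $m=\infty$. The reference bosons are then free, and $\langle b_x^\dagger b_y\rangle^0_t=\delta_{xy}$ at all times. Result 1(b) gives

$$|\langle b_x^\dagger b_y\rangle_t|\le C_\delta R^{-1+\delta}\qquad\text{for fixed }x\ne y,\quad t\le(\ln R)^{1/17}. \tag{24}$$

The image stays flat for any final hopping, whereas Gutzwiller theory predicts the usual onset of coherence.

## VI. Conclusion

We have proved that dressed bosons with a large soft core, quenched from a MI, locally follow the BHM with interaction $U-V(0)$. The statement concerns the exact two-dimensional dynamics, is uniform in system size, and holds for any interaction strength. We also determined the long-wavelength structure factor and proved its exponential instability at strong dressing.

The results are asymptotic in $R$. We have not shown that the errors are small at the radii $R\le4$ simulated in Ref. [14]. The sharp box potential is not covered, because $\|\nabla\nabla V\|_1$ then grows with $R$ and Eq. (13) no longer closes uniformly. Result 3 suggests that local universality really ends at times of order $\ln R$. Proving this would require control of the nonlinear stage of the instability, which remains open.

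## Appendix A: Locality estimates

We use the Lieb-Robinson bound [19] in the form that allows time-dependent couplings and arbitrary on-site terms [20]. The bond terms of $H_0$ have norm at most $2J_mm$. With $u=cJ_mm$, for $A$ supported in $X$ and $B$ supported in $Y$,

$$\|[\tau_{s,t}A,B]\|\le C|X|\|A\|\|B\|e^{u|t-s|-d(X,Y)},\qquad \|(\tau_{s,t}-\tau_{s,t}^Z)A\|\le C|X|\|A\|e^{u|t-s|-d(X,Z^c)}. \tag{A1}$$

Here $\tau^Z$ keeps only the terms of $H_0$ inside $Z\supset X$. These bounds also give convergence of $\Gamma$ as $L\to\infty$, faster than any power of $L$.

*(Q1).* Write $\tau_{s,t}A^{(\ell)}$ as a telescoping sum of evolutions restricted to balls, starting at radius $\ell_0=\lceil2\ell+u|t-s|\rceil+1$. The first term has norm $\|A^{(\ell)}\|$. By Eq. (A1), the increment at radius $\ell_0+n$ has norm at most $Ce^{-n}\|A^{(\ell)}\|$. Summing with the weights $(1+\ell_0+n)^p$ proves (Q1).

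*(Q2).* The commutator $[q_z,A^{(\ell)}]$ has norm at most $m\|A^{(\ell)}\|$, and vanishes for $\ell<|z|$.

*(Q3).* In the product state $\Omega$, translates of $A^{(\ell)}$ more than $2\ell$ apart are uncorrelated. The corresponding vector has norm at most $C(1+\ell)\|A^{(\ell)}\|\|g\|_2$. Now sum over $\ell$.

*(Q4).* Let $\dot q_z=i[H_0,q_z]$, which is a sum of four currents of norm at most $Cu$. Then

$$[q_z,\tau_{r,s}j]=\tau_{r,s}[q_z,j]-\int_r^s\tau_{r,r'}[\dot q_z,\tau_{r',s}j]\,dr'.$$

The first term is nonzero only on the bond of $j$, where its norm is at most $Cu$. With $\theta=s-r$, Eq. (A1) bounds the whole expression by $Cu(1+u\theta)\min(1,e^{u\theta-|z|})$. Multiplying by $|z|$ and summing proves (Q4).

## Appendix B: Unrestricted occupation

We follow the strategy of bounding boson transport [21] and then truncating the occupation [22]. Fix $T=(\ln R)^{1/17}$, put $\ell=1+J_mT$, and evaluate $P$ at time $T$.

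For a local operator $A$, let $A^{[m]}=\Theta A\Theta$, where $\Theta$ projects onto occupations at most $m$ on its support. Let $\tau$ now be generated by $H_0$ with every $h$ replaced by $h^{[m]}$.

The operators evolved in this way, and their local approximants, commute with each $n_x\mathbb 1(n_x>m)$. In their commutators, $n_x$ can thus be replaced by the bounded operator $n_x\mathbb 1(n_x\le m)$. Estimates (Q1)–(Q4) and Eq. (9) remain valid.

There are two new errors. One comes from replacing $O$ and $j$ by their truncations. The other is the additional term $[\delta H,\tau_{s,t}A]$ in Eq. (10), where $\delta H=-J\sum(h-h^{[m]})$. We need only $A=O^{[m]}$ and $A=j^{[m]}$.

*Occupation tails.* Let $Z=\beta\sum_x\omega_xn_x$ with $\omega_x=e^{-|x-y|/\ell}$ and $\beta\le1$. Consider a state $\phi$ evolving forwards or backwards with either Hamiltonian. Diagonal terms commute with $Z$. Conjugating a hop between $x$ and $x'$ by $e^{Z/2}$ multiplies it by $e^{\pm\beta(\omega_x-\omega_{x'})/2}$.

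For neighbours, $|\omega_x-\omega_{x'}|\le2\min(\omega_x,\omega_{x'})/\ell$. The expectation of a hop, truncated or not, is bounded in modulus by that of $(n_x+n_{x'})/2$. Hence

$$\frac d{dt}\langle\phi|e^Z|\phi\rangle\le\Big(\dot\beta+\frac{CJ_m\beta}\ell\Big)\Big\langle\phi\Big|e^Z\sum_x\omega_xn_x\Big|\phi\Big\rangle.$$

Choose $\beta=\ell^{-2}e^{-CJ_mt/\ell}$, where $t$ is the total elapsed time. The right side vanishes, and initially $\langle e^Z\rangle\le C$. A monomial of fixed degree changes $Z$ by a bounded amount.

Both $\phi=\psi(s)$ and $\phi=(\tau_{s,t}A)\psi(s)$ involve a total evolution time of at most $2T$. They therefore satisfy

$$\|e^{c_1n_y/\ell^2}\phi\|\le P\quad\text{for all }y,$$

with a constant $c_1>0$.

*Truncation errors.* The operators $h-h^{[m]}$, $j-j^{[m]}$ and $O-O^{[m]}$ vanish unless some occupation in their support exceeds $m-C$. They grow at most polynomially with these occupations. Acting on either $\phi$, they give vectors of norm at most $Pe^{-c_2m/\ell^2}$. The same bound follows for each bond term of $[\delta H,\tau_{s,t}A]\psi(s)$.

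For distant bonds, write $h-h^{[m]}=B(1+n_x+n_{x'})$ with $B$ bounded. The commutator with $A'=\tau_{s,t}A$ is

$$B[n_x+n_{x'},A']+[B,A'](1+n_x+n_{x'}).$$

By Eq. (A1), its norm on $\psi(s)$ is at most $Pe^{uT-|x|}$. Using the smaller of the two bounds for each bond and summing gives $Pe^{-c_3m/\ell^2}$.

*Choice of cutoff.* With $m=\lceil(2/c_3)\ell^2\ln R\rceil$ and $c_3\le c_2$, all new errors are at most $P/R^2$. The derivation of Eq. (14), and of the first bound after Eq. (16), is then unchanged. Thus $\langle O\rangle_t$ differs from the truncated reference value by at most $Pe^{\gamma T}/R$. The same argument with $W=0$ applies to the untruncated reference model.

Finally, $P$ is at most a power of $\ln R$, and

$$\gamma T\le Cm^{5/6}T\le C(\ln R)^{101/102}=o(\ln R).$$

This proves Result 1(b).

## Appendix C: Derivation of the structure factor

All estimates here are uniform on a bounded time interval. Bounds involving a quasilocal operator are proportional to one of its norms, so sums over $[q_z,\cdot]$ converge by (Q2).

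For any translate of a quasilocal $D$, number conservation and Eq. (3) give

$$\|[E_{x,\mu},D]\|=O(R^{-2}).$$

Quasilocality also gives $\|[A[g],D]\|=O(\|g\|_\infty)$.

### 1. Fourth moment of the field

We first show that

$$\mathcal E_4(t)\equiv\max_\mu\|E_{0,\mu}^2\psi(t)\|=O(R^{-2}). \tag{C1}$$

Let $X,Y$ be Hermitian with $\|[X,Y]\|\le c_0$. Commuting twice gives

$$\|XY\psi\|^2\le c_0\|XY\psi\|+\|X^2\psi\|\|Y^2\psi\|+c_0\|X\psi\|\|Y\psi\|.$$

Since $\|X\psi\|^2\le\|X^2\psi\|$ for a unit vector, it follows that

$$\|XY\psi\|\le C(\|X^2\psi\|+\|Y^2\psi\|+c_0). \tag{C2}$$

Write $E_{0,\mu}=q[\varphi]$. For $r\le s$, put $Y_r=\tau_{r,s}j[\nabla\varphi]$ and $\mathcal Y_s(r)=\|Y_r^2\psi(r)\|$. The weights $g=\nabla\varphi$ have $\|g\|_1=O(1)$ and $\|g\|_\infty=O(R^{-2})$. Thus $\|Y_r\|=O(1)$, and $Y_r$ commutes up to $O(R^{-2})$ with every field and every quasilocal operator.

We have $i[H,E^2]=EY_s+Y_sE$ at time $s$, and $E^2\Omega=0$. Equation (C2) gives

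$$\mathcal E_4(t)\le C\int_0^t[\mathcal E_4(s)+\mathcal Y_s(s)+R^{-2}]\,ds,$$

where $\mathcal Y$ is maximized over $\mu$.

By Eq. (8), $[W,Y_r]$ is a sum of terms $DE$ with summable norms of $D$, plus an operator of norm $O(R^{-2})$. In $[W,Y_r^2]$, commute $Y_r$ to the right and apply Eq. (C2). Equation (10) then gives

$$\mathcal Y_s(r)\le\mathcal Y_s(0)+C\int_0^r[\mathcal Y_s(r')+\mathcal E_4(r')+R^{-2}]\,dr'.$$

The operator $Y_0$ is a sum of centred quasilocal terms. In its fourth moment in $\Omega$, each factor must overlap another. The factors thus form two pairs or one cluster, and $\mathcal Y_s(0)=O(\|g\|_2^2)=O(R^{-2})$. Applying Grönwall's inequality to the last two displays proves Eq. (C1).

### 2. Decoupling

Let $g=\nabla_\mu f$ with $\|f\|_R\le1$, so that $\|g\|_1=O(R)$ and $\|\nabla g\|_1=O(1)$. For quasilocal $D$, we claim that

$$\Big\|\sum_xg(x)(D_x-\langle D\rangle_r^0)E_{x,\nu}\psi(r)\Big\|=O(R^{-1/3}). \tag{C3}$$

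Equation (15) gives

$$\|(E_{x+z,\nu}-E_{x,\nu})\psi\|=O(|z|/R^2). \tag{C4}$$

We may therefore replace $D_x-\langle D\rangle_r^0$ by its average $B_x$ over a square of side $\ell\le R$, at a cost $O(\ell/R)$.

By Eq. (15), $\|B_x\psi\|=O(1/\ell)$. Using Eq. (C1),

$$\|BE\psi\|^2\le\|E^2\psi\|\|B^\dagger B\psi\|+\|E\psi\|\|[B^\dagger B,E]\|=O(R^{-2}\ell^{-1}).$$

The total is $O(\ell/R+\ell^{-1/2})$. Taking $\ell=\lceil R^{2/3}\rceil$ proves Eq. (C3).

### 3. Closed equation

Let $Q_t(f)=\mathcal U(t)^\dagger q[f]\psi(t)$. The left side of Eq. (19) equals $\|Q_t(f)\|^2$.

Insert Eq. (10) into Eq. (12), and expand the commutator with Eq. (8). The last term of Eq. (8) contributes $O(1/R)$. In the first term, Eq. (C3) allows us to replace $[q_z,\tau_{r,s}j_{0,\mu}]$ by its reference average $d_{\mu,z}(r,s)$. Since $\sum_zd_{\mu,z}=0$,

$$Q_t(f)=\Pi[\nabla f](t)\Omega+i\int_0^t\!dr\int_r^t\!ds\sum_{x,\mu,z}\nabla_\mu f(x)\,d_{\mu,z}(r,s)\,\mathcal U(r)^\dagger\Phi_{x+z}\psi(r)+O(R^{-1/3}).$$

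By Eq. (21),

$$\int_r^tds\sum_zd_{\mu,z}\Phi_{x+z}=\sum_{z,\nu}\langle\Omega|[\Pi_{z,\nu}(r),\Pi_{0,\mu}(t)-\Pi_{0,\mu}(r)]|\Omega\rangle\,E_{x+z,\nu}.$$

The coefficients decay faster than any power of $|z|$. By Eq. (C4), replacing $E_{x+z,\nu}$ with $E_{x,\nu}$ costs $O(1/R)$ in total. The reflection symmetries of the square lattice make the sum over $z$ equal to $i\delta_{\mu\nu}\chi(t,r)$, up to a negligible finite-size error.

Summation by parts gives $\sum_{x,\mu}\nabla_\mu f(x)E_{x,\mu}=q[\mathcal Wf]$, where $\mathcal Wf=(-\Delta V)*f$ has Fourier multiplier $w_k$. We obtain

$$Q_t(f)+\int_0^t\chi(t,r)Q_r(\mathcal Wf)\,dr=\Pi[\nabla f](t)\Omega+O(R^{-1/3}\|f\|_R). \tag{C5}$$

Equation (3) gives $\|\mathcal Wf\|_R\le CV_0\|f\|_R$, and Eq. (15) gives $\|Q_t(f)\|=O(\|f\|_R)$. The $n$th iteration of Eq. (C5), including its error term, therefore carries a factor at most $(Ct)^n/n!$. Thus

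$$Q_t(f)=\sum_{n\ge0}(-1)^n\big(\chi^n\,\Pi[\nabla\mathcal W^nf]\Omega\big)(t)+O(R^{-1/3}).$$

Finally, correlations of $\Pi$ in $\Omega$ decay faster than any power of the distance. Hence

$$\big\langle\Pi[\nabla f](s)\Omega\,\big|\,\Pi[\nabla f'](s')\Omega\big\rangle=\Gamma(s,s')\sum_{x,\mu}\nabla_\mu f(x)\,\nabla_\mu f'(x)+O(\|f\|_R\|f'\|_R/R).$$

Taking the squared norm of the series and using Parseval's identity gives Eq. (19).
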